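\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{hypothesis}[lem]{Hypothesis}
\newtheorem{keylemma}[lem]{Key Lemma}
\newtheorem{main}[lem]{Main Theorem}
\newtheorem{mainminors}[lem]{Main Theorem on Minors}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainthmminors}{Main Theorem on Minors}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{lem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Local cohomology with support in maximal minors]{A short proof of Witt's theorems on local cohomology with support in maximal minors}
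\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the polynomial ring in the entries of a generic non-square matrix over a field of characteristic zero, and let $I$ be the ideal of maximal minors. Witt determined which of the modules $H^i_I(R)$ are nonzero, found their injective hulls, and showed that the last one is the injective hull of the residue field. We give a short proof of this theorem and of her general theorem on linearly reductive groups. Both follow from one bound on the socle of $H^i_I(R)$, obtained by comparing the ranks of two modules over the ring of invariants. The proof does not use the Hochster--Roberts theorem, Lyubeznik's finiteness theorem, Bott's theorem, or induction on the size of the matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Let $X$ be an $r\times s$ matrix of indeterminates over a field $k$, with $r<s$, and let $I$ be the ideal of $R=k[X]$ generated by the $r\times r$ minors. In positive characteristic, $H^i_I(R)$ is nonzero only for $i=s-r+1$ \cite{HE,PS}. In characteristic zero the last nonzero module has index $r(s-r)+1$ \cite[Remark 3.13]{HL}. Walther found that for a $2\times3$ matrix this module is the injective hull of $k$ \cite[Example 6.1]{Wal}.

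Witt \cite{Wit} extended this to all $r<s$ and described the modules at the other indices. Her proof uses Lyubeznik's finiteness theorem \cite{Lyu}, and it uses the work of Hochster and Roberts \cite{HR} twice, to know that an invariant ring is Cohen--Macaulay and that it is Gorenstein. It also needs information on the multiplicities of representations of $SL_r$ in $R$, and ends with an induction on $r$ that involves a second group action.

Later approaches use other tools and give further information. Raicu, Weyman, and Witt \cite{RWW} computed the characters of the modules $H^i_I(R)$ from Bott's theorem and a duality for Ext modules. This was extended to minors of any size in \cite{RW}, and the $D$-module structure is described in \cite{LR}. Lyubeznik, Singh, and Walther \cite{LSW} identified the last nonzero module by a comparison with singular cohomology.

\subsection{Main Results}
We give a new proof of the two main theorems of \cite{Wit}. Write $E_R(M)$ for the injective hull of an $R$-module $M$, and $I_t(X)$ for the ideal of $t\times t$ minors of $X$, which is prime \cite[Theorem 1]{HE}.

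\begin{mainthmminors}[\ref{minors}]
Let $X$, $R$, and $I$ be as above, with $k$ of characteristic zero. For $0\le t<r$, put $d_t=(r-t)(s-r)+1$.
\begin{enumerate}
\item $H^{d_0}_I(R)\cong E_R(k)$.
\item The indices $i$ with $H^i_I(R)\neq0$ are exactly $d_0,\dots,d_{r-1}$.
\item The only associated prime of $H^{d_t}_I(R)$ is $\p=I_{t+1}(X)$, and
\[H^{d_t}_I(R)\hookrightarrow H^{d_t}_I(R)_\p\cong E_R(R/\p).\]
\end{enumerate}
\end{mainthmminors}

The second theorem concerns any linearly reductive group. Here $(-)^\#$ is the graded dual.

\begin{mainthm}[\ref{main}]
Let a linearly reductive group $G$ act rationally, by degree-preserving $k$-algebra automorphisms, on a polynomial ring $R$ over a field $k$ of characteristic zero. Let $\m$ and $\m_A$ be the homogeneous maximal ideals of $R$ and $A=R^G$, and put $d=\dim A$ and $I=\m_AR$. The least number of elements generating $I$ up to radical is $d$, the module $H=H^d_I(R)$ is nonzero, and $H^i_I(R)=0$ for $i>d$. In addition:
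\begin{enumerate}
\item $H^0_\m(H^i_I(R))=0$ for $i<d$.
\item If $H$ is supported only at $\m$, then $V=\Soc H$ is one-dimensional, and so is a simple $G$-module.
\item In that case, $H\cong(R\otimes_kW)^\#\cong E_R(k)\otimes_kV$ as rational $R[G]$-modules, for some $G$-submodule $W$ of $H$.
\end{enumerate}
\end{mainthm}

Part (2) is slightly stronger than \cite[Main Theorem 4.10]{Wit}, which asserts simplicity.

The idea is as follows. We may assume that $G$ is connected. Its Lie algebra acts by vector fields, and a one-line commutation shows that these act on the socle of $H^i_I(R)$ by scalars. Consequently each dimension of the socle contributes at least one to the rank of the $A$-module $H^i_{\m_A}(A)^\#$. This rank is one for $i=d$ and zero otherwise, simply because $A$ is a domain of dimension $d$. The resulting bound on the socle gives both theorems.

Several ingredients are borrowed. From \cite{Wit} we keep the passage to invariants (Lemma \ref{invariants}), the equivariant description of $\m$-torsion, and the reduction to smaller matrices. Lemma \ref{torsion} is the simplest case of Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT}; see also \cite{Lyu}. The calculation in Lemma \ref{scalars} is familiar in the theory of equivariant $D$-modules, for which see \cite{VdB,LW}. For the Euler operator it gives the degree of the socle found by Ma and Zhang \cite{MZ}. We prove all three lemmas in full. Our contribution is the rank comparison in Key Lemma \ref{key}. Together with Lemma \ref{scalars}, it replaces both uses of \cite{HR} and the multiplicity argument in \cite{Wit}, and it lets us find the associated primes without induction.

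\subsection{Outline}
Section \ref{Gmod} sets up the group action on local cohomology. Section \ref{prelim} contains three short lemmas, on ranks and on differential operators. The Key Lemma and the Main Theorem are proved in Section \ref{secmain}, and the Main Theorem on Minors in Section \ref{secminors}.

\section{$G$-modules and $R[G]$-modules}\label{Gmod}

From now on $k$ has characteristic zero, and unadorned tensor products are over $k$. All modules over a linear algebraic group $G$ are rational. If $G$ acts on a $k$-algebra $R$, an \emph{$R[G]$-module} is an $R$-module and $G$-module in which $g(pu)=(gp)(gu)$ for all $g\in G$, $p\in R$, and $u$ in the module.

The group $G$ is \emph{linearly reductive} if each $G$-module is a direct sum of simple ones. Then $(-)^G$ is exact, and every simple subquotient of a $G$-module is isomorphic to a submodule. The identity component $G^\circ$ has finite index and is again linearly reductive. In characteristic zero, a subspace of a $G$-module that is stable under the Lie algebra of $G$ is stable under $G^\circ$ \cite[\S13.2]{Hum}.

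\begin{hypothesis}\label{hyp}
Let $R=k[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. Let $G$ be a linearly reductive group acting rationally on $R$ by degree-preserving $k$-algebra automorphisms. Put $A=R^G$, $\m_A=\m\cap A$, $d=\dim A$, and $I=\m_AR$.
\end{hypothesis}

We give each $x_j$ degree one. Other positive gradings reduce to this case: take as variables a homogeneous basis of a graded $G$-stable complement to $\m^2$ in $\m$.

By Hilbert's finiteness theorem, $A$ is a finitely generated $k$-algebra. Fix a homogeneous system of parameters $f_1,\dots,f_d$ of $A$. These elements generate $I$ up to radical, so $H^i_I(R)$ is the cohomology of the \v Cech complex
\[
C^\bullet:\qquad 0\longrightarrow R\longrightarrow\bigoplus_jR_{f_j}\longrightarrow\cdots\longrightarrow R_{f_1\cdots f_d}\longrightarrow0.
\]
Since the $f_j$ are invariant, $C^\bullet$ is a complex of graded $R[G]$-modules.

\begin{lem}[{cf.\ \cite[Lemma 4.9]{Wit}}]\label{invariants}
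Under Hypothesis \ref{hyp}, $H^i_I(R)^G\cong H^i_{\m_A}(A)$ as graded $A$-modules, and each simple $G$-submodule of $H^i_I(R)$ occurs in $R$.
\end{lem}

\begin{proof}
Let $f$ be a product of some of the $f_j$. Then $(R_f)^G=A_f$, so $(C^\bullet)^G$ is the \v Cech complex of $A$, and the first claim follows from the exactness of $(-)^G$. The second holds because $R_f$ is the increasing union of the $G$-modules $f^{-m}R\cong R$.
\end{proof}

\section{More Preliminaries}\label{prelim}

Hypothesis \ref{hyp} is in force throughout this section.

\begin{defn}[Graded dual, socle, rank]
The \emph{graded dual} of a graded module $M$ is $M^\#=\bigoplus_j\Hom_k(M_j,k)$. We write $M^*$ instead when $\dim_kM<\infty$. The \emph{socle} of an $R$-module $M$ is $\Soc M=\Ann_M\m$. The \emph{rank} of a module over a domain is its dimension after tensoring with the fraction field.
\end{defn}

The functor $(-)^\#$ is exact, and $R^\#\cong E_R(k)$ \cite[Proposition 3.6.16]{BH}. If $N$ is a graded $R[G]$-module with finite-dimensional components, then $N^{\#\#}=N$, and restriction of functionals is an $A$-linear isomorphism $(N^\#)^G\cong(N^G)^\#$.

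\begin{lem}\label{rank}
The $A$-module $H^i_{\m_A}(A)^\#$ has rank one if $i=d$, and rank zero otherwise.
\end{lem}

\begin{proof}
The domain $A$ is a finite module over the polynomial ring $P=k[f_1,\dots,f_d]$. Graded local duality over $P$ \cite[Theorem 3.6.19]{BH} gives
\[H^i_{\m_A}(A)^\#\cong\Ext^{d-i}_P(A,P),\]
up to a shift in degree. Tensoring with the fraction field of $P$ shows that the right side has $P$-rank equal to $\rank_PA$ if $i=d$, and zero otherwise. Finally, $\rank_PM=\rank_PA\cdot\rank_AM$ for every $A$-module $M$.
\end{proof}

\begin{rem}[Differential operators]\label{operators}
The partial derivatives $\partial_1,\dots,\partial_n$ act on $C^\bullet$ by the quotient rule. They therefore act on $H^i_I(R)$, with $\partial_lx_j-x_j\partial_l=\delta_{jl}$. The group $G$ acts by conjugation on $k[\partial]=k[\partial_1,\dots,\partial_n]$, and $g(qu)=(gq)(gu)$ for $q\in k[\partial]$ and $u\in H^i_I(R)$.

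An element $\xi$ of the Lie algebra of $G$ acts on $R$ as a derivation $\sum_{j,l}c_{jl}x_j\partial_l$ with $c_{jl}\in k$. This derivation kills the $f_j$, so the same formula gives the action of $\xi$ on $C^\bullet$, and hence on $H^i_I(R)$.
\end{rem}

Since $\m$ is homogeneous and $G$-stable, $\Soc H^i_I(R)$ is a graded $G$-module.

\begin{lem}\label{scalars}
The group $G^\circ$ acts on $\Soc H^i_I(R)$ by scalars.
\end{lem}

\begin{proof}
For $v$ in the socle and $\xi$ as in Remark \ref{operators},
\[\xi v=\sum_{j,l}c_{jl}(\partial_lx_j-\delta_{jl})v=-\Bigl(\sum_jc_{jj}\Bigr)v.\]
Thus every line in the socle is stable under the Lie algebra, and so under $G^\circ$.
\end{proof}

\begin{lem}\label{torsion}
Let $H=H^i_I(R)$. Then $R^\#\otimes\Soc H\cong H^0_\m(H)$ as graded $R[G]$-modules.
\end{lem}

\begin{proof}
Identify $k[\partial]$ with $R^\#$ by the $G$-invariant pairing $\langle q,p\rangle=(q(-\partial)p)(0)$. The operators $e_a=(-\partial)^a/a!$, for $a\in\mathbb N^n$, form the basis dual to the monomials $x^a$. So multiplication by $x_j$ on $R^\#$ sends $e_a$ to $e_{a-\epsilon_j}$, where $\epsilon_j$ is the $j$th unit vector and $e_{a-\epsilon_j}=0$ if $a_j=0$. As operators on $H$, we have $x_j\circ e_a=e_a\circ x_j+e_{a-\epsilon_j}$. Hence the graded $G$-equivariant map
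\[R^\#\otimes\Soc H\longrightarrow H,\qquad q\otimes v\longmapsto qv,\]
is $R$-linear. Its source is $\m$-torsion and it is bijective on socles, so it is one-to-one. Its image is an injective $R$-module, and thus a direct summand of $H^0_\m(H)$. A complementary summand is $\m$-torsion with zero socle, so is zero.
\end{proof}

\section{Proof of the Main Theorem}\label{secmain}

\begin{keylemma}\label{key}
Under Hypothesis \ref{hyp}, $\Soc H^i_I(R)=0$ for $i\neq d$, and $\dim_k\Soc H^d_I(R)\le1$.
\end{keylemma}

\begin{proof}
The ring $R^{G^\circ}$ is integral over $A$, so replacing $G$ by $G^\circ$ changes neither $d$ nor the radical of $I$. We may therefore assume that $G$ is connected.

Let $V$ be a nonzero finite-dimensional graded subspace of $\Soc H^i_I(R)$. By Lemma \ref{scalars}, $G$ acts on $V$ through a character. By Lemma \ref{invariants}, it acts through the same character on some nonzero $p\in R$. Put $N=R\otimes V^*$. Then $p\otimes V^*$ consists of invariants, so
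\[N^G\supseteq Ap\otimes V^*\cong A^{\oplus\dim V}.\]
By Lemma \ref{torsion}, $N^\#=R^\#\otimes V$ embeds in $H^i_I(R)$. Taking invariants embeds $(N^G)^\#$ in $H^i_{\m_A}(A)$, and dualizing gives a surjection of $A$-modules
\[H^i_{\m_A}(A)^\#\twoheadrightarrow N^G.\]
Thus $\dim_kV\le\rank_AH^i_{\m_A}(A)^\#$. By Lemma \ref{rank}, $i=d$ and $\dim_kV=1$.
\end{proof}

\begin{main}\label{main}
Assume Hypothesis \ref{hyp}. The least number of elements generating $I$ up to radical is $d$, the module $H=H^d_I(R)$ is nonzero, and $H^i_I(R)=0$ for $i>d$. In addition:
\begin{enumerate}
\item $H^0_\m(H^i_I(R))=0$ for $i<d$.
\item If $H$ is supported only at $\m$, then $V=\Soc H$ is one-dimensional, and so is a simple $G$-module.
\item In that case, $H\cong(R\otimes W)^\#\cong E_R(k)\otimes V$ as rational $R[G]$-modules, for some $G$-submodule $W$ of $H$. Here $G$ acts on $E_R(k)$ through its identification with $R^\#$.
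\end{enumerate}
\end{main}

\begin{proof}
The complex $C^\bullet$ has no terms beyond degree $d$, while $H^G\cong H^d_{\m_A}(A)\neq0$ by Lemmas \ref{invariants} and \ref{rank}. In particular, fewer than $d$ elements cannot generate $I$ up to radical. This proves the opening assertions. A nonzero $\m$-torsion module has nonzero socle, so Key Lemma \ref{key} gives (1) and (2).

For (3), Lemma \ref{torsion} gives $H\cong R^\#\otimes V=(R\otimes V^*)^\#$. It remains to find a copy $W$ of $V^*$ in $H$. Let $\chi$ be the character of $G$ on $V$. It occurs in $R$ by Lemma \ref{invariants}, and so does $\chi^2$, because $R$ is a domain. Hence $\chi^{-2}$ occurs in $R^\#$, and $\chi^{-1}$ occurs in $R^\#\otimes V\cong H$.
\end{proof}

\begin{rem}
The support condition in (2) holds if each $IR_{x_j}$ is generated up to radical by fewer than $d$ elements, since then each $H_{x_j}$ is zero.
\end{rem}

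\section{Proof of the Main Theorem on Minors}\label{secminors}

\begin{hypothesis}\label{hypminors}
Let $X$ be an $r\times s$ matrix of indeterminates with $r<s$, let $R=k[X]$, and let $I=I_r(X)$. For $0\le t<r$, put $d_t=(r-t)(s-r)+1$.
\end{hypothesis}

\begin{rem}[The special linear group]\label{SL}
The linearly reductive group $G=SL_r$ acts on $R$ by row operations. By the first fundamental theorem of invariant theory \cite[Theorem 2.6.A]{Wey}, $A=R^G$ is generated by the maximal minors. It is thus the homogeneous coordinate ring of the Grassmannian of $r$-planes in $k^s$, and has dimension $r(s-r)+1$. So Hypothesis \ref{hyp} holds, with the same ideal $I$ and with $d=d_0$.
\end{rem}

\begin{rem}[Inverting a minor]\label{local}
Let $\Delta$ be a $t\times t$ minor of $X$, where $0\le t<r$ and $\Delta=1$ if $t=0$. After permuting rows and columns, write
\[X=\begin{bmatrix}X_1&X_2\\X_3&X_4\end{bmatrix},\qquad\Delta=\det X_1,\qquad Y=X_4-X_3X_1^{-1}X_2.\]
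The entries of $Y$ are indeterminates over the domain $B=k[X_1,X_2,X_3]_\Delta$, and $R_\Delta=B\otimes T$, where $T=k[Y]$. Put $J=I_{r-t}(Y)$ and $\n=I_1(Y)$, as ideals of $T$. Row and column operations over $R_\Delta$ turn $X$ into the block sum of the $t\times t$ identity matrix and $Y$. Hence $IR_\Delta=JR_\Delta$ and $I_{t+1}(X)R_\Delta=\n R_\Delta$. By flat base change,
\begin{equation}\label{basechange}
H^i_I(R)_\Delta\cong B\otimes H^i_J(T).
\end{equation}
Since $Y$ has size $(r-t)\times(s-t)$, Remark \ref{SL} applies to $T$ and $J$, with $d=d_t$.
\end{rem}

\begin{mainminors}\label{minors}
Assume Hypothesis \ref{hypminors}.
\begin{enumerate}
\item $H^{d_0}_I(R)\cong E_R(k)$.
\item The indices $i$ with $H^i_I(R)\neq0$ are exactly $d_0,\dots,d_{r-1}$.
\item The only associated prime of $H^{d_t}_I(R)$ is $\p=I_{t+1}(X)$, and
\[H^{d_t}_I(R)\hookrightarrow H^{d_t}_I(R)_\p\cong E_R(R/\p).\]
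\end{enumerate}
\end{mainminors}

\begin{proof}
Suppose that $\p=\Ann_Ru$ is a prime ideal, for some $u\in H^i_I(R)$. Let $t$ be the rank of $X$ over the domain $R/\p$. Since $u$ is killed by a power of $I$, we have $t<r$. Choose a $t\times t$ minor $\Delta\notin\p$, and use the notation of Remark \ref{local}. The image of $u$ in \eqref{basechange} has annihilator $\p R_\Delta$, which contains $I_{t+1}(X)R_\Delta=\n R_\Delta$. This image is therefore a nonzero element of
\[B\otimes\Soc H^i_J(T).\]
Key Lemma \ref{key} now forces $i=d_t$. Moreover, the displayed module is free over the domain $B=R_\Delta/\n R_\Delta$, so its nonzero elements have annihilator exactly $\n R_\Delta$. Hence $\p=I_{t+1}(X)$. As the $d_t$ are distinct, we have shown that
\begin{equation}\label{ass}
\Ass_RH^{d_t}_I(R)\subseteq\{I_{t+1}(X)\},\qquad H^i_I(R)=0\ \text{ for }i\notin\{d_0,\dots,d_{r-1}\}.
\end{equation}
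In particular, $H^{d_0}_I(R)$ is supported only at $I_1(X)=\m$, and Main Theorem \ref{main} gives (1).

Now fix $t$, and put $\p=I_{t+1}(X)$ and $h=(r-t)(s-t)$. Choose any $t\times t$ minor $\Delta$; it lies outside $\p$ for degree reasons. Part (1), applied to $Y$, gives $H^{d_t}_J(T)\cong E_T(k)\cong H^h_\n(T)$. By \eqref{basechange},
\[H^{d_t}_I(R)_\Delta\cong B\otimes H^h_\n(T)\cong H^h_\p(R)_\Delta.\]
The ideal $\p R_\Delta$ is generated by the $h$ indeterminates in $Y$, so $R_\p$ is a regular local ring of dimension $h$. Localizing further gives
\[H^{d_t}_I(R)_\p\cong H^h_{\p R_\p}(R_\p)\cong E_R(R/\p).\]
Thus $H^{d_t}_I(R)\neq0$, and by \eqref{ass} its set of associated primes is $\{\p\}$. Elements outside $\p$ are then nonzerodivisors on it, so it embeds in its localization at $\p$. This proves (2) and (3).
\end{proof}

\begin{thebibliography}{RWW14}

\bibitem[BH98]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

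\bibitem[HE71]{HE} M. Hochster and J. A. Eagon, \emph{Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. \textbf{93} (1971), 1020--1058.

\bibitem[HL90]{HL} C. Huneke and G. Lyubeznik, \emph{On the vanishing of local cohomology modules}, Invent. Math. \textbf{102} (1990), 73--93.

\bibitem[HR74]{HR} M. Hochster and J. L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.

\bibitem[HTT08]{HTT} R. Hotta, K. Takeuchi, and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Hum75]{Hum} J. E. Humphreys, \emph{Linear algebraic groups}, Springer, 1975.

\bibitem[LR20]{LR} A. C. L\H{o}rincz and C. Raicu, \emph{Iterated local cohomology groups and Lyubeznik numbers for determinantal rings}, Algebra Number Theory \textbf{14} (2020); arXiv:1805.08895.

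\bibitem[LSW16]{LSW} G. Lyubeznik, A. K. Singh, and U. Walther, \emph{Local cohomology modules supported at determinantal ideals}, J. Eur. Math. Soc. \textbf{18} (2016), 2545--2578.

\bibitem[LW19]{LW} A. C. L\H{o}rincz and U. Walther, \emph{On categories of equivariant $D$-modules}, Adv. Math. \textbf{351} (2019); arXiv:1806.02428.

\bibitem[Lyu93]{Lyu} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

\bibitem[MZ14]{MZ} L. Ma and W. Zhang, \emph{Eulerian graded $D$-modules}, Math. Res. Lett. \textbf{21} (2014); arXiv:1210.8402.

\bibitem[PS73]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[RW14]{RW} C. Raicu and J. Weyman, \emph{Local cohomology with support in generic determinantal ideals}, Algebra Number Theory \textbf{8} (2014); arXiv:1309.0617.

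\bibitem[RWW14]{RWW} C. Raicu, J. Weyman, and E. E. Witt, \emph{Local cohomology with support in ideals of maximal minors and sub-maximal Pfaffians}, Adv. Math. \textbf{250} (2014); arXiv:1305.1719.

\bibitem[VdB99]{VdB} M. Van den Bergh, \emph{Local cohomology of modules of covariants}, Adv. Math. \textbf{144} (1999), 161--220.

\bibitem[Wal99]{Wal} U. Walther, \emph{Algorithmic computation of local cohomology modules and the local cohomological dimension of algebraic varieties}, J. Pure Appl. Algebra \textbf{139} (1999), 303--321.

\bibitem[Wey39]{Wey} H. Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\bibitem[Wit12]{Wit} E. E. Witt, \emph{Local cohomology with support in ideals of maximal minors}, Adv. Math. \textbf{231} (2012); arXiv:1110.1095.

\end{thebibliography}

\end{document}
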